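# A deeper all-sky search for continuous gravitational waves at the Einstein@Home operation count

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an all-sky search for continuous gravitational waves in LIGO O3 data and bound its detection probability, false-alarm probability and computing cost analytically. The search follows up about $10^{17}$ first-stage candidates, each by a few table look-ups. We work in an idealized model with Gaussian noise and the linear phase and phase-metric approximations. In this model the search detects more than 90% of signals at a sensitivity depth of $75\ \mathrm{Hz}^{-1/2}$ over 20–800 Hz, where Einstein@Home reached 52–59. With lower thresholds it reaches $85\ \mathrm{Hz}^{-1/2}$ over 30–250 Hz, where the deepest published search reached about 70. In each case the probability of any false alarm is below 1%, and the expected cost is below $10^{21}$ operations, our count for each Einstein@Home search. The surveyed volume grows by factors of 2.4 and 1.8. No data are analyzed: the result concerns attainable sensitivity and is not a new observational upper limit.

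## 1. Introduction

Spinning neutron stars that are deformed, or that carry $r$-modes, emit weak and long-lived gravitational waves. Blind searches for them are limited by computing power. Their reach is measured by the sensitivity depth $\mathcal D=\sqrt S/h_0$ (Behnke et al. 2015), where $S$ is the noise power spectral density and $h_0$ is the amplitude at which 90% of signals are detected. We quote $\mathcal D$ in $\mathrm{Hz}^{-1/2}$.

Steltner et al. (2023) searched 20–800 Hz in O3 data with Einstein@Home. They reached $\mathcal D\approx56$ and a best limit of $h_0=8.1\times10^{-26}$. McGloughlin et al. (2025) then reached $\mathcal D\approx70$ over 30–250 Hz, with $h_0=6.5\times10^{-26}$. To our knowledge these are still the deepest searches of their regions. The O4a survey of Abac et al. (2026) covers a wider region and reaches $9.7\times10^{-26}$ at 95% confidence.

Steltner et al. left open whether their budget allows a more sensitive search. They also noted the lack of an analytical model of the whole pipeline. We give an explicit design that is more sensitive than both Einstein@Home searches, with a bound that covers every stage. The gain comes from making candidates cheap: those searches followed up about $10^7$, and ours follows up about $10^{17}$.

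The ingredients have precedents:

- Hierarchies of increasing coherence time go back to Brady & Creighton (2000) and Cutler et al. (2005), and are used by Falcon (Dergachev & Papa 2019).
- Reading coarse tables along fine templates follows Pletsch & Allen (2009) and Wette et al. (2018). Reusing partial sums goes back to Taylor (1974); see also Smith (2016).
- Requiring one polarization in all segments follows Cutler (2011) and Dergachev (2012).
- Closest in spirit is the pruned tree search for binary radio pulsars of Kumar & Zackay (2026).
- Analytical sensitivity estimates are due to Wette (2012), Prix & Shaltev (2012) and Dreissigacker et al. (2018).

What is new is the design and its end-to-end guarantee, which includes the scatter of the mismatch. All numbers come from the closed formulas below.

Section 2 describes the signal and Section 3 the data model, statistics and grids. The first stage is given in Section 4 and the follow-ups in Section 5. Section 6 contains the results and Section 7 the conclusions.

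## 2. The signal

Throughout, "day" means sidereal day. A source has frequency $f$, spin-down $\dot f$ and direction $\hat{\mathbf n}$. We put $\mathbf k=f\hat{\mathbf n}$, in ecliptic axes. We use the linear phase model (e.g., Wette & Prix 2013),

$$\phi(t)=2\pi\left[ft+\tfrac12\dot f t^2+\mathbf k\cdot\big(\mathbf r_{\rm orb}(t)+\mathbf r_{\rm det}(t)\big)/c\right].\tag{1}$$

Here $\mathbf r_{\rm det}$ is the geocentric position of the detector. The orbit $\mathbf r_{\rm orb}$ is circular, with angular frequency $\Omega=1.991\times10^{-7}\,\mathrm s^{-1}$ and speed $\beta c$, where $\beta=9.935\times10^{-5}$. We call the phase without $\mathbf r_{\rm det}$ the *slow phase*. With the $x$ axis toward the Earth at $t=0$, its frequency is

$$F(t)=f+\dot ft+\beta(k_y\cos\Omega t-k_x\sin\Omega t).$$

We consider the regions of the two Einstein@Home searches:

- **broad:** $20\le f/\mathrm{Hz}\le800$ and $-2.6\times10^{-9}\le\dot f/(\mathrm{Hz\,s^{-1}})\le2.6\times10^{-10}$;
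- **bucket:** $30\le f/\mathrm{Hz}\le250$ and $-2.7\times10^{-9}\le\dot f/(\mathrm{Hz\,s^{-1}})\le2\times10^{-10}$.

The sine of the declination $\delta$, the polarization angle $\psi$ and $\xi=\cos\iota$ are uniformly distributed. Our bounds hold for each $f$ and $\dot f$ separately, so their distribution does not matter.

We average the squared beam functions $a,b$ of Jaranowski et al. (1998) over a day and over Hanford and Livingston. This gives

$$A=0.1612+0.1069\sin^2\delta-0.0485\sin^4\delta,\qquad B=0.2096+0.0100\sin^2\delta .$$

Put $K=A\cos^22\psi+B\sin^22\psi$. The mean squared response is

$$R^2=\tfrac14K(1+\xi^2)^2+(A+B-K)\xi^2\ \ge\ R_-^2\equiv K/4+0.265\,\xi^2,$$

because $A+B-K/2\ge A+B/2>0.265$.

The variable $K$ is at least 0.161, has mean 1/5, and has variance below $2.5\times10^{-4}$. Under such constraints $\mathrm E\,e^{-qK/4}$ is largest for the two-point distribution with an atom at the lower bound (Bennett 1962). Extending the integral over $\xi$ to infinity, we find for $q>0$

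$$\mathrm E\,e^{-qR_-^2}\le G(q)\equiv\frac{1.722}{\sqrt q}\left(0.142\,e^{-0.04025q}+0.859\,e^{-0.0516q}\right).\tag{2}$$

## 3. Generalities of the searches

### 3.1. The data

We use the first $T=180$ days of O3a, centered on $t=0$. They are cut into 90 two-day *segments*, grouped into ten 18-day *blocks*. The last stage adds the first 147 days of O3b. Besides Eq. (1), we make two assumptions.

**Noise.** The detectors have independent, stationary Gaussian noise with the same $S$, and a 70% duty factor spread evenly in time. The squared signal-to-noise ratio in O3a is then

$$\rho^2=\Lambda R^2,\qquad \Lambda=1.4\,T/\mathcal D^2 .$$

O3b contributes $0.72\rho^2$. This corresponds to the 15% lower sensitivity reported for it by Steltner et al. (2023).

**Response.** A phase error reduces the signal as if its amplitude were constant, which is the approximation behind the phase metric (Prix 2007). On a stretch $I$ of whole days, the two whitened complex filter outputs that make up the $\mathcal F$-statistic are

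$$\mathbf y=\sqrt{\frac{\rho^2|I|}{2T}}\;\langle e^{ie}\rangle_I\,\hat{\mathbf p}+\mathbf n,\qquad 2\mathcal F=2|\mathbf y|^2 .\tag{3}$$

Here $e$ is the signal phase minus the template phase, and the average runs over time and detectors. The unit vector $\hat{\mathbf p}\in\mathbb C^2$ depends only on the source. The noise $\mathbf n$ is standard complex normal and independent between disjoint stretches.

### 3.2. The search

A stage splits the data into $n$ stretches of length $\tau$ and forms the $2\times2$ matrix $W=\sum\mathbf y\mathbf y^\dagger$. Stage 0 uses $X=2\,\mathrm{tr}\,W$, which is the sum of the $2\mathcal F$ values. Later stages use twice the largest eigenvalue of $W$. A template survives if $X>\theta$.

**Lemma 1 (noise).** *Let $x=\theta/2$ and $P_j=x^je^{-x}/j!$. For $x>2n$ in the first case and $x>n$ in the second, a template survives in noise with probability at most*

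$$p=\frac{x\,P_{2n-1}}{x-2n+1}\quad\text{(trace)},\qquad p=P_{n-1}\left[x-n+\frac{2x}{x-n+1}\right]\quad\text{(eigenvalue)}.\tag{4}$$

*Proof.* For the trace, the probability is $\sum_{j<2n}P_j$, which we bound by a geometric series.

For $n\ge2$ the eigenvalues of the complex Wishart matrix $W$ have mean density $P_{n-2}[1+(x-n+1)^2/(n-1)]$ (e.g., Telatar 1999). Differentiation shows that its integral above $x$ is $2\sum_{j<n}P_j+(x-n)P_{n-1}$. This is the expected number of eigenvalues above $x$, and we again bound the sum geometrically. For $n=1$, Eq. (4) is the exact $\chi^2_4$ tail. ∎

With a signal present, the trace statistic is noncentral $\chi^2$ with $\nu=4n$ degrees of freedom. The eigenvalue statistic is at least $2\hat{\mathbf p}^\dagger W\hat{\mathbf p}$, which is noncentral $\chi^2$ with $\nu=2n$. In both cases the noncentrality is $\lambda=\rho^2\eta$, where $\eta$ is the mean of $|\langle e^{ie}\rangle_I|^2$ over the stretches.

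Let $\|e\|^2$ be the mean over stretches of the variance of $e$. Since $\cos x\ge1-x^2/2$, we have

$$\sqrt\eta\ge1-\|e\|^2/2 .\tag{5}$$

### 3.3. The grids

With $\vartheta=\Omega t\in[-1.544,1.544]$, the functions

$$b_0=1,\quad b_1=\frac{\vartheta}{0.8914},\quad b_2=\frac{\cos\vartheta-0.6475}{0.29915},\quad b_3=\frac{\sin\vartheta-0.7810\,\vartheta}{0.08114}$$

are orthonormal for the time average. We write $F=\sum a_ib_i$ and use two grids, each shifted by an independent uniform random vector.

- **Cubes** tile the space of the $a_i$. At level 0 their side is $\Delta=0.9/w=2.879\ \mu$Hz, where $w=2\pi(2\text{ days})/\sqrt{12}$. Each further level halves the side.
- **Patches** are boxes of $4\times4\times8\ \mathrm{Hz}^3$ that tile the space of $\mathbf k$. They fix the daily Doppler term.

A level-0 cube has widths $w_x=0.357$ Hz in $k_x$ and $w_y=0.097$ Hz in $k_y$. It spans $10^{-5}$ Hz in $f$ and $6.2\times10^{-12}\,\mathrm{Hz\,s^{-1}}$ in $\dot f$.

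A *node* is a cube that meets the search region, paired with a compatible patch. Compatible means that the cube's range of $f$ meets the range of $|\mathbf k|$ on the part of the patch above the cube's $(k_x,k_y)$ rectangle. A source has its own node at every level, and these nodes are nested.

**Lemma 2 (number of nodes).** *In the broad region the expected number of nodes at level $\ell$ is at most*

$$N=4.79\times10^{19}\times16^\ell\,(1+0.19\times2^{-\ell}).\tag{6}$$

*In the bucket region it is at most $N/32$.*

*Proof.* One ecliptic hemisphere fills the volume

$$V=(\dot f_{\max}-\dot f_{\min})\,\frac{T}{\sqrt{12}}\,\beta^2\,(0.29915)(0.08114)\,\frac\pi3\,(f_{\max}^3-f_{\min}^3)$$

in the $a_i$. For the broad region $V=1.645\times10^{-3}\,\mathrm{Hz}^4$, so $2V/\Delta^4<4.79\times10^{19}$. The bucket volume is 0.0309 times as large. Cubes on the boundary add less than 0.5%.

The sources of one cube and one hemisphere lie in a box $w_x\times w_y\times w_z$ in $\mathbf k$. On average this box meets $(1+w_x/4)(1+w_y/4)(1+w_z/8)$ patches, with widths in Hz. The mean of $w_z$ follows by slicing the hemisphere at fixed $k_z$. A slice is a circle of radius $r$, and it is met by the rectangles centered in an area of at most $4r(w_x+w_y)+w_xw_y$. Integrating over $k_z$ and dividing by $\pi f^2$ gives $w_x+w_y$, up to a correction below $10^{-3}$ Hz.

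At level 0 the product of all these factors is below 1.19. It is convex in the cube size and tends to 1 with it, which gives the other levels. ∎

## 4. Stage 0: the first search

### 4.1. The tables

We count real additions, multiplications, comparisons and roundings. Memory access, including stepping along an array, is not counted, either here or for the searches we compare with.

Patches are processed one at a time. For a patch with center $\mathbf k_Q$, we remove the Doppler phase of $\mathbf k_Q$ from the data and build two tables.

**Segment table.** For each segment we store $\mathbf y$ and $\mathbf y\mathbf y^\dagger$ for quadratic phases of zero mean, on a grid in local frequency and frequency slope. The steps are $\Delta/3$ and $4.314\times10^{-11}\,\mathrm{Hz\,s^{-1}}$.

**Block table.** For each block we store the sum of nine matrices $\mathbf y\mathbf y^\dagger$, taken from the nearest segment entries along a straight frequency track. The steps are $\Delta/3$ and $2.154\times10^{-12}\,\mathrm{Hz\,s^{-1}}$.

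Each of the four steps changes the phase by 0.3 rad rms. The grids of all segments and blocks have independent random offsets. Rounding errors are therefore independent and uniform, and each kind adds $0.3^2/12=0.0075$ to the mean of $\|e\|^2$.

Dilating and eroding a ball by a patch shows that on average at most $(32\pi f^2+160f+128)/128$ patches meet the sphere $|\mathbf k|=f$. We integrate over $f$ and allow 0.025 Hz per patch for spin-down and residual Doppler shift. In the broad region, the frequency ranges of all patches then total at most $1.35\times10^8$ Hz, or $1.407\times10^{14}$ columns. The slopes span $3.0\times10^{-9}\,\mathrm{Hz\,s^{-1}}$, which takes 72 rows per segment and 1395 per block.

We charge 160 operations per segment entry. This covers two split-radix Fourier transforms of length $2^{16}$ (128 operations per entry), the products (16), and about 10% for band edges and shared preparation. A block entry takes 32 additions. The tables therefore cost

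$$1.407\times10^{14}\,(90\times72\times160+10\times1395\times32)\le2.09\times10^{20}$$

operations. In the bucket region they cost less than 1/32 of this.

### 4.2. The summation

Stage 0 visits every level-0 node. We take the slow phase of the cube center, subtract the orbital phase of $\mathbf k_Q$, and project the result onto quadratics on each block. The projection is orthogonal for the two-day norm, which we denote by $\|\cdot\|_{\rm s}$. The ten nearest block entries are then added.

Increasing $a_0$ by one cube advances each look-up by exactly three columns. A node thus costs nine additions and one comparison. Fewer than $10^{14}$ such rows of nodes must be set up, at negligible cost.

## 5. The follow-up searches

Each surviving node is subdivided, keeping its patch, and all its children are evaluated. Table 1 lists the stages. There is no clustering.

**Table 1.** The hierarchy. Cost is per node at Stage 0 and per incoming survivor afterwards. The last five columns are defined in Sections 5.2 and 5.3.

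| Stage | $\tau$ (days) | $\nu$ | Level | Children | Cost | $\bar m$ | $\zeta_*$ | $v$ | $u$ | $\bar\eta$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0 | 2 | 360 | 0 | – | 10 | 0.337 | 12 | 0.0157 | 0.75 | 0.681 |
| 1 | 2 | 180 | 1 | 16 | 2000 | 0.134 | 16 | 0.0036 | 0.9 | 0.865 |
| 2 | 6 | 60 | 2 | 16 | $3.74\times10^4$ | 0.187 | 27 | 0.0038 | 0.9 | 0.818 |
| 3 | 20 | 18 | 4 | 256 | $5.66\times10^5$ | 0.144 | 27 | 0.0020 | 0.9 | 0.856 |
| 4 | 180 | 2 | 8 | 65536 | $1.45\times10^8$ | 0.075 | 27 | 0.0006 | 0.9 | 0.918 |
| 5 | O3a, O3b | 4 | – | $2\times10^4$ | $2\times10^{11}$ | 0.063 | 27 | 0.0028 | 0.9 | 0.929 |

### 5.1. Evaluating a candidate

Table coordinates are linear in the $a_i$. A child's coordinates are therefore its parent's plus a precomputed offset.

**Stage 1** uses the block table. The parent's coordinates take 160 operations. Each child takes six operations per block for the address, four per block to accumulate $W$, and ten for the eigenvalue test. The total is $160+16\times110<2000$.

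**Stages 2–4** use the segment table. The node's slow phase, less the orbital phase of $\mathbf k_Q$, is projected onto quadratics on each segment. The constant term sets a phase factor, read from a list of 4096 values. The other two terms select $\mathbf y$. The rotated vectors are summed coherently over each stretch.

Per segment this takes three additions, three roundings, two address operations and 16 operations to rotate and accumulate. The first segment of a stretch needs no rotation, which pays for forming $\mathbf y\mathbf y^\dagger$. A child thus costs less than 2200 operations, and so does setting up the parent.

Children that pass the threshold but are not nodes are discarded, at negligible cost.

**Stage 5** divides the four axes of a level-8 cube into 2, 10, 10 and 100 parts. For each child, $\mathbf y$ is computed directly on O3a and on O3b, with the daily Doppler term of $\mathbf k_Q$. The eigenvalue test is applied with $n=2$. We charge $10^7$ operations per child, which is over 400 for each half-hour Fourier transform of the data. Any survivor counts as a detection.

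### 5.2. The mismatch

We first bound the norm of a slow phase $\phi$ with frequency $F$. Let $|\cdot|$ denote the rms over the data span and put $w_\tau=2\pi\tau/\sqrt{12}$. Then

$$\|\phi\|^2\le w_\tau^2\left(|F|^2+0.04\,\tau^2|F|\,|\ddot F|\right),\qquad\|\phi\|^2\le\frac{12}{\pi^2}\,w_\tau^2|F|^2.\tag{7}$$

The second bound is Poincaré's inequality. For the first, work on a unit interval and split $g=\phi'$ into its mean $\bar g$ and a remainder. The mean contributes $\bar g^2/12$ to the variance. The remainder integrates to a periodic function, whose variance is at most $\langle(g-\bar g)^2\rangle/4\pi^2$. After integration by parts, the cross term is $-\frac{\bar g}{12}\int s^2(1-s)^2g''\,ds$, which is at most $|\bar g|\langle g''^2\rangle^{1/2}/301$. Rescaling and averaging over stretches gives Eq. (7).

**Lemma 3 (mismatch).** *For every source and stage, the source's own node has $\sqrt\eta\ge0.998-m/2$, where $m\ge0$ is a function of the grid offsets and*

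$$\ln\mathrm E\,e^{\zeta m}\le\bar m\zeta+v\zeta^2\qquad(0\le\zeta\le\zeta_*),\tag{8}$$

*with the constants of Table 1.*

*Proof.* We first treat Stages 0–4. The offset $\boldsymbol\kappa=\mathbf k-\mathbf k_Q$ is uniform in the patch. The phase error is

$$e=e_0+e_{\rm d}+e_{\rm c}+e_{\rm r}+\epsilon .$$

The term $\epsilon$ contains the cubic and higher parts of the orbital phase of $\boldsymbol\kappa$ within a segment, at most $1.2\times10^{-3}$ rad rms. It also contains the rounding of phase factors, at most $\pi/4096$. It lowers $\sqrt\eta$ by at most 0.002. We put $m=\|e-\epsilon\|^2$ and apply Eq. (5). The other four terms are as follows.

*Cube offset.* The term $e_0$ is the projected phase difference between the source and the cube center. The offsets in $a_i$ are $U_i\Delta/2^{\ell+1}$, with $U_i$ independent and uniform on $[-1,1]$. On the span of the $b_i$ we have $|\ddot F|\le8.64\,\Omega^2|F|$. Projection does not increase the norm, so Eq. (7) gives

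$$\|e_0\|^2\le\tfrac34m_0\sum_iU_i^2,\qquad m_0=\frac{0.27}{4^\ell}\left(\frac{\tau}{2\text{ days}}\right)^2\min\left\{1+0.346\,\Omega^2\tau^2,\ \frac{12}{\pi^2}\right\}.$$

The same holds for $\|e_0\|_{\rm s}^2$, with $m_{\rm s}=0.2702/4^\ell$ in place of $m_0$.

*Daily term.* We have $e_{\rm d}=2\pi\boldsymbol\kappa\cdot\mathbf r_{\rm det}/c$. Over time and detectors, $\mathbf r_{\rm det}/c$ has covariance $\mathrm{diag}(137.9,137.9,5.3)\ \mathrm{ms}^2$ in equatorial axes. The components of $\boldsymbol\kappa$ have variances $(4/3,4/3,16/3)\ \mathrm{Hz}^2$ in ecliptic axes. With obliquity $23.44^\circ$, the covariance operator of $e_{\rm d}$ has eigenvalues 0.01096, 0.00726 and 0.00073.

On a segment, the normalized linear and quadratic Legendre polynomials overlap the daily sine and cosine by $\sqrt6/2\pi<0.39$ and $3\sqrt{10}/4\pi^2<0.241$ respectively. Since $e_{\rm d}$ repeats in every segment, it couples only to the segment averages of these two Legendre coefficients.

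*Block curvature, in Stages 0 and 1 only.* The term $e_{\rm c}$ is the part of the orbital phase of $\boldsymbol\kappa$ that the segment quadratics capture and the block quadratics miss. It is orthogonal to $e_0$.

Measure $\vartheta$ from the block center, so that $|\vartheta|\le\vartheta_{\rm b}=0.1544$. The frequency is $\alpha\cos\vartheta+\alpha'\sin\vartheta$, with $\mathrm E\alpha^2=\mathrm E\alpha'^2=\tfrac43\beta^2\,\mathrm{Hz}^2$. After a linear fit, the two parts leave mean squares of at most $\alpha^2\vartheta_{\rm b}^4/45$ and $\alpha'^2\vartheta_{\rm b}^6/252$. Equation (7) gives $\mathrm E\|e_{\rm c}\|^2\le0.0166$, of which the second part supplies at most $7.1\times10^{-5}$. The blocks are spread over half an orbit, and no direction of $\boldsymbol\kappa$ carries more than 51% of the total.

The linear Legendre coefficient of $e_{\rm c}$ averages to zero by orthogonality. The quadratic coefficient of its first part averages to zero by parity. The cross term with $e_{\rm d}$ therefore contributes at most $2(0.241)\sqrt{7.1\times10^{-5}\times0.011}<0.00043$. Hence the covariance of $e_{\rm d}+e_{\rm c}$ has trace at most 0.036 and norm at most 0.020.

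*Rounding.* In Stages 0 and 1 the covariance of $e_{\rm r}$ has trace $4\times0.0075$ and norm at most $0.0075(1/10+1/90)$. In Stages 2–4 these values are $2\times0.0075$ and $0.0075/90$.

*Combination.* The sum $e_1=e_{\rm d}+e_{\rm c}+e_{\rm r}$ is linear in independent centered uniform variables, which are also independent of the $U_i$. Its covariance $\Sigma$ obeys these upper bounds:

| Stages | $\mathrm{tr}\,\Sigma$ | $\lVert\Sigma\rVert$ | $\mathrm{tr}\,\Sigma^2$ |
|---|---|---|---|
| 0, 1 | 0.066 | 0.021 | $8.1\times10^{-4}$ |
| 2–4 | 0.034 | 0.0111 | $2.2\times10^{-4}$ |

Only the variation of $e_0$ within segments couples to $e_1$. Thus

$$\langle e_0,\Sigma e_0\rangle\le(0.39^2\times0.011+0.00084)\|e_0\|_{\rm s}^2\le0.0026\,\|e_0\|_{\rm s}^2 .$$

Write $e^{\zeta m}$ as the average of $\exp(\sqrt{2\zeta}\,\langle Z,e_0+e_1\rangle)$ over a standard Gaussian vector $Z$. The moment generating function of a centered uniform variable is at most that of a Gaussian with the same variance. Replacing $e_1$ by a Gaussian therefore gives

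$$\mathrm E\big[e^{\zeta m}\,\big|\,e_0\big]\le\det(1-2\zeta\Sigma)^{-1/2}\exp\left[\zeta\langle e_0,(1-2\zeta\Sigma)^{-1}e_0\rangle\right].\tag{9}$$

Put $x=2\zeta_*\|\Sigma\|<1$, $\;c_1=2[-\ln(1-x)-x]/x^2$ and $c_2=0.0052\,m_{\rm s}/(1-x)$. The logarithm of Eq. (9) is at most

$$\zeta\,\mathrm{tr}\,\Sigma+c_1\zeta^2\,\mathrm{tr}\,\Sigma^2+\tfrac34\zeta(m_0+c_2\zeta)\sum_iU_i^2 .$$

Next, $\mathrm E\,e^{aU^2}\le e^{a/3+a^2/18}$ for $a\ge0$. To see this, let $\mu_j$ be the moments of a Gaussian with mean 1/3 and variance 1/9. They satisfy $\mu_j=\mu_{j-1}/3+(j-1)\mu_{j-2}/9$. The inequality $\mu_j\ge1/(2j+1)=\mathrm E\,U^{2j}$ holds by inspection for $j\le5$ and by induction thereafter.

Averaging over the $U_i$ gives Eq. (8) with

$$\bar m=m_0+\mathrm{tr}\,\Sigma,\qquad v=c_1\,\mathrm{tr}\,\Sigma^2+c_2+(m_0+c_2\zeta_*)^2/8 .$$

Table 1 lists these values, rounded up.

*Stage 5.* Here $e_1=e_{\rm d}$, and the norm weights O3a and O3b in the ratio $1:0.72$. In O3b we have $\vartheta\le4.66$, so $|b_0|,\dots,|b_3|$ are at most 1, 5.23, 5.51 and 57.2. The frequency error is then at most $2.146\,\Delta/512$. The second bound in Eq. (7) gives a phase variance of at most 0.0935 in O3b and 0.0083 in O3a. Hence $\|e_0\|^2\le0.044$ always. Equation (9), with $\langle e_0,\Sigma e_0\rangle\le0.011\|e_0\|^2$, gives $\bar m=0.063$ and $v\le0.0028$. ∎

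### 5.3. False dismissal

Let $\Phi$ be the standard normal distribution function and $H(z)=\Phi'(z)/\Phi(-z)$. For a stage and a free parameter $\lambda_0>0$, define

$$y=\frac{\lambda_0}{\sqrt{\lambda_0+\nu/2-1}},\qquad z=\left(\sqrt{\lambda_0+\nu-2}-\sqrt\theta\right)\sqrt{\frac{\lambda_0+\nu-2}{\lambda_0+\nu/2-1}},\qquad\gamma=\tfrac12yH(z).$$

Choose $u>0$ and $\bar\eta\le u(1.996-u-\bar m)$, as in Table 1, and put

$$s=\frac{\gamma\Lambda}{\lambda_0},\quad r_1=0.04,\quad r_2=\frac{\zeta_*}{us},\quad a=vu^2s^2,\quad q=\bar\eta s-a(r_1+r_2).$$

At Stage 5, $\Lambda$ is replaced by $1.72\Lambda$.

**Lemma 4 (false dismissal).** *Suppose that $y[H(z)-z]\ge1$, $\ \Phi(-z)e^\gamma\ge1$, $\ r_2>r_1$ and $q>0$. The population-averaged probability that the source's own node fails the threshold is at most*

$$L=\Phi(-z)\,e^{\gamma-ar_1r_2}\left[G(q)+e^{-qr_2}\right].\tag{10}$$

*Proof.* A noncentral $\chi^2_\nu$ variable can be written as $(\sqrt\lambda+Z_1)^2+\chi_{\nu-1}^2$, with $Z_1$ standard normal. Let $r_0=\sqrt{\nu-2}$. The ratio of the density of $\chi_{\nu-1}$ to that of $r_0+Z_2/\sqrt2$, with $Z_2$ another standard normal, has logarithmic derivative $(r-r_0)^2/r\ge0$. So the first variable is stochastically larger than the second.

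By the Cauchy–Schwarz inequality,

$$\sqrt X\ge\frac{\sqrt{\lambda_0}\,(\sqrt\lambda+Z_1)+r_0\,\chi_{\nu-1}}{\sqrt{\lambda_0+r_0^2}}.$$

It follows that $\Pr(X\le\theta\mid\lambda)\le\Phi(y-z-Y)$, where $Y=y\sqrt{\lambda/\lambda_0}$.

Consider $J(Y)=\ln\Phi(y-z-Y)+\gamma Y^2/y^2$. Its derivative is concave, because $H$ is convex (Sampford 1953). The derivative is negative at 0 and vanishes at $y$. It is nonincreasing at $y$ by the first hypothesis, since $H'=H(H-z)$. The maximum of $J$ on $Y\ge0$ is therefore at 0 or at $y$. The second hypothesis gives $J(y)\ge0\ge J(0)$. Hence

$$\Pr(X\le\theta\mid\lambda)\le\Phi(-z)\,e^{\gamma-\gamma\lambda/\lambda_0}=\Phi(-z)\,e^{\gamma-s\eta R^2}.$$

Replace $R^2$ by the smaller quantity $r=\min(R_-^2,r_2)$, which lies in $[r_1,r_2]$. Lemma 3 and the tangent to a parabola give $\eta\ge u(1.996-u-m)$. Equation (8), with $\zeta=usr\le\zeta_*$, then bounds the average of $e^{-s\eta r}$ over the grid offsets by

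$$\exp(-\bar\eta sr+ar^2)\le\exp(-qr-ar_1r_2).$$

Here we used $r^2\le(r_1+r_2)r-r_1r_2$. Finally, $e^{-qr}\le e^{-qR_-^2}+e^{-qr_2}$, and Eq. (2) completes the proof. ∎

## 6. Results

### 6.1. Sensitivity and cost

**Theorem.** *Assume the model of Sections 2 and 3.1, the operation counts of Sections 4 and 5.1, and the thresholds of Table 2.*

1. *In the broad region, a signal with $h_0=\sqrt S/(75\ \mathrm{Hz}^{-1/2})$ is detected with probability at least 0.91. The expected cost in noise is at most $9.7\times10^{20}$ operations.*
2. *In the bucket region, a signal with $h_0=\sqrt S/(85\ \mathrm{Hz}^{-1/2})$ is detected with probability at least 0.92. The expected cost in noise is at most $9.2\times10^{20}$ operations.*

*The detection probabilities hold at each $f$ and $\dot f$, averaged over sky position, orientation, noise and grid offsets. In both regions, the probability that noise produces any detection is below 0.007.*

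**Table 2.** Thresholds and bounds. $Np$ bounds the expected number of noise survivors, by Eqs. (4) and (6). $L$ is Eq. (10), rounded up.

*Broad region, $\mathcal D=75$, $\Lambda=3860$*

| Stage | $\theta$ | $N$ | $Np$ | Cost$/10^{20}$ | $\lambda_0$ | $z$ | $\gamma$ | $q$ | $L$ |
|---|---|---|---|---|---|---|---|---|---|
| Tables | | | | 2.09 | | | | | |
| 0 | 450 | $5.70\times10^{19}$ | $5.3\times10^{16}$ | 5.70 | 110 | 0.535 | 3.77 | 65.3 | 0.055 |
| 1 | 300 | $8.40\times10^{20}$ | $1.12\times10^{15}$ | 1.06 | 155 | 1.084 | 7.90 | 155.5 | 0.020 |
| 2 | 158 | $1.29\times10^{22}$ | $4.0\times10^{13}$ | 0.42 | 140 | 1.625 | 11.02 | 209.1 | 0.007 |
| 3 | 114 | $3.18\times10^{24}$ | $7.8\times10^{10}$ | 0.23 | 145 | 2.063 | 14.24 | 296.8 | 0.002 |
| 4 | 109 | $2.06\times10^{29}$ | $2.5\times10^{7}$ | 0.12 | 160 | 2.209 | 16.19 | 349.8 | 0.002 |
| 5 | 183 | $4.12\times10^{33}$ | 0.0064 | 0.05 | 250 | 2.351 | 21.21 | 456.1 | 0.001 |
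| Sum | | | | 9.67 | | | | | 0.087 |

*Bucket region, $\mathcal D=85$, $\Lambda=3005$*

| Stage | $\theta$ | $N$ | $Np$ | Cost$/10^{20}$ | $\lambda_0$ | $z$ | $\gamma$ | $q$ | $L$ |
|---|---|---|---|---|---|---|---|---|---|
| Tables | | | | 0.07 | | | | | |
| 0 | 400 | $1.79\times10^{18}$ | $1.62\times10^{17}$ | 0.18 | 80 | 1.207 | 4.21 | 76.5 | 0.016 |
| 1 | 270 | $2.63\times10^{19}$ | $7.6\times10^{15}$ | 3.24 | 120 | 0.992 | 6.30 | 125.5 | 0.022 |
| 2 | 140 | $4.02\times10^{20}$ | $2.6\times10^{14}$ | 2.85 | 110 | 1.242 | 8.03 | 153.3 | 0.013 |
| 3 | 101 | $9.93\times10^{22}$ | $5.4\times10^{11}$ | 1.48 | 115 | 1.440 | 9.79 | 202.3 | 0.007 |
| 4 | 97 | $6.44\times10^{27}$ | $2.8\times10^{8}$ | 0.79 | 120 | 1.106 | 8.82 | 198.6 | 0.008 |
| 5 | 176 | $1.29\times10^{32}$ | 0.0061 | 0.56 | 210 | 1.297 | 12.78 | 261.8 | 0.008 |
| Sum | | | | 9.17 | | | | | 0.074 |

*Proof.* A signal is detected if its own node passes all six thresholds. The hypotheses of Lemma 4 hold in every row of Table 2. By the union bound, the probability of missing the signal is at most the sum of the $L$.

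In noise, each node of a stage exceeds the threshold with probability at most $p$, whatever the grid offsets. The expected number of survivors is thus at most $Np$. At Stage 5, $N$ is $2\times10^4$ times its value at Stage 4, and $Np$ bounds the false-alarm probability.

Stage 0 costs $10N$. Each later stage costs at most the preceding $Np$ times the entry in Table 1. ∎

The proof assumes no independence between templates or between stages.

### 6.2. Comparison with earlier searches

Both Einstein@Home searches use the line-robust statistic of Keitel (2016). It needs three sums over segments for each template: one for the network and one for each detector.

- Steltner et al. (2023) searched $6.7\times10^{18}$ templates on 37 segments, which takes $7.2\times10^{20}$ additions. Their $10^{18}$ coherent values, for two detectors at the rate of Section 4.1, add $3.2\times10^{20}$ operations.
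- McGloughlin et al. (2025) searched $2.2\times10^{19}$ templates on 18 segments. The sums alone take $1.1\times10^{21}$ additions.

Our costs are below both totals, which omit the follow-ups. The depths are larger by factors $75/56=1.34$ and $85/70=1.21$.

The single-detector sums protect against instrumental lines, which our model does not contain. Without them, each earlier count would be about $4\times10^{20}$. Our advantage over the deeper of the two searches does not depend on this choice. Applying the broad thresholds to the bucket region gives $\mathcal D\ge75$ for about $3\times10^{19}$ operations.

As a rough check, which is not part of the proof, we apply the model to the earlier searches. Treating their templates as independent, their candidate numbers imply first-stage thresholds about 158 and 120 above the noise mean of $\sum2\mathcal F$. Their mean mismatches were 56% and 48%. Equating these excesses to the noncentrality at the tenth percentile of the response, $R^2\approx0.054$, gives depths of about 58 and 72. The measured values are 56 and 70. This suggests that the idealization accounts for only a small part of the gain.

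### 6.3. Projected upper limits

If the search performed on real data as in the model and found nothing, the published limits would scale inversely with depth. The limit of $8.1\times10^{-26}$ at 203 Hz would fall to $6.4\times10^{-26}$ or less. The current best all-sky limit, $6.5\times10^{-26}$ at 173 Hz, would fall to about $5.4\times10^{-26}$. Limits on the ellipticity and on the $r$-mode amplitude are proportional to $h_0$ and would improve by the same factors.

## 7. Conclusions

Within the stated model, the computing budget of Steltner et al. (2023) allows a substantially deeper search. A depth of $75\ \mathrm{Hz}^{-1/2}$ is attainable over their whole region, and $85\ \mathrm{Hz}^{-1/2}$ over the region of McGloughlin et al. (2025). The bounds include the losses from every grid and every follow-up stage.

The search has not been implemented, and the published observational limits remain the ones in force. Three matters lie outside the theorem:

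- Real data have irregular gaps and varying noise, and the beam patterns vary within a day and across a patch. Equation (3) is then approximate. An implementation must also use the true ephemeris.
- Instrumental lines would add candidates, so a veto or a cap on candidates per band would be needed.
- Equal operation counts do not imply equal run times, because the follow-ups make scattered memory accesses.

Patches and frequency bands can be processed independently. An injection study in a single narrow band could therefore test all three points at a small fraction of the full cost.
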